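# Short proofs of two counterexamples on almost greedy bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac, Ansorena, Berasategui and Berná showed that an almost greedy basis of a quasi-Banach space can fail to be quasi-greedy in the Banach envelope, and can fail to be a Schauder basis in every order. We prove both theorems in full by one short elementary argument. The first example becomes the basis $(e_k,\pm e_k)$ in the direct sum of $\ell_1$ and the separable part of weak $\ell_1$. In an independent final section we show that the second phenomenon also occurs in a reflexive Banach space, a case those authors left open.

## 1. Results

Scalars are real or complex. A *basis* of a quasi-Banach space $Z$ is a bounded sequence $(e_n)$ with dense span and with a bounded sequence of biorthogonal functionals $x\mapsto x_n$. It is *total*, or *Markushevich*, if these functionals separate points. It is *symmetric* if it is uniformly equivalent to all its permutations.

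For a finite set $A$, put $S_Ax=\sum_{n\in A}x_ne_n$ and $\mathbf 1_A=\sum_{n\in A}e_n$. The set $A$ is *greedy* for $x$ if $|x_n|\ge |x_k|$ whenever $n\in A$ and $k\notin A$. The basis is *almost greedy* if
$$
\|x-S_Ax\|\le C\|x-S_Bx\|\qquad (A\text{ greedy for }x,\ |B|\le|A|), \tag{1}
$$
and *quasi-greedy* if this holds for $B=\emptyset$. It is *democratic* if $\|\mathbf 1_A\|\lesssim\|\mathbf 1_B\|$ for $|A|\le|B|$. It is *unconditional for constant coefficients* (UCC) if $\|\sum_{A}\varepsilon_ne_n\|\lesssim\|\sum_{B}\varepsilon_ne_n\|$ for $A\subset B$ and $|\varepsilon_n|=1$. Quasi-greedy bases are UCC, because $B\setminus A$ is greedy for the latter sum.

The space is *locally $p$-convex* if $\|\sum x^j\|\le C_p(\sum\|x^j\|^p)^{1/p}$ for all finite sums. The *Banach envelope* of $Z$ is a Banach space $\widehat Z$ together with a map $J:Z\to\widehat Z$. We use only that $J$ is a linear contraction with dense range through which every bounded functional on $Z$ factors boundedly. The *envelope basis* is $(Je_n)$.

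**Theorem A** ([1, Theorem 3.17]). *There is a quasi-Banach space $X$, locally $p$-convex for every $0<p<1$, with an almost greedy Schauder basis such that $\|\mathbf 1_A\|\approx\|J\mathbf 1_A\|\approx|A|$. The envelope basis is democratic but not UCC, and so not quasi-greedy.*

**Theorem B** ([1, Theorems 4.13 and 4.14]). *There is a quasi-Banach space $Y$ with a symmetric almost greedy Markushevich basis that is not a Schauder basis in any order. Moreover, $Y$ is locally $p$-convex for every $0<p<1$, and $\|\mathbf 1_A\|\approx\|J\mathbf 1_A\|\approx|A|$. The envelope basis is democratic, but neither UCC nor total.*

### Previous work

These theorems answered Problems 13.5 and 13.6 of [2]. The proofs in [1] introduce two nonlinear classes of infinite sequences and intersect them with Lorentz spaces. They then establish completeness, identify the closed span of the unit vectors, and estimate "Leibnizian" sequences. They also import:

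- three theorems of [2], on convergence of the greedy algorithm, the characterization of almost greedy bases, and embeddings into weak $\ell_1$;
- the convexity properties of Lorentz spaces and the quantitative Aoki–Rolewicz theorem;
- the theorem that a total symmetric basis of a Banach space is unconditional [3].

Ansorena, Berasategui and Marcos [4, Theorem 1.4] later gave another example for the first sentence of Theorem B. It has the additional property of being bidemocratic, so its envelope basis is UCC and it does not give the envelope assertions. Berná [5] constructed a symmetric semi-greedy Markushevich basis with no Schauder ordering, but it is not quasi-greedy. I know of no proof of the full Theorems A and B other than that of [1].

### What is new

Section 2 proves both theorems together, without any of the machinery listed above. The only general theorem it uses is the uniform boundedness principle.

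- For Theorem A, no new space is needed. We take $X\cong\ell_1\oplus h_{1,\infty}$, where $h_{1,\infty}$ is the closure of $c_{00}$ in weak $\ell_1$, with the basis $(e_k,\pm e_k)$.
- For Theorem B, we use a threshold form of the quasi-norm of [1], but only on finitely supported vectors. One truncation estimate gives the quasi-triangle inequality and all the $p$-convexity statements for both spaces. We never have to sum an infinite series in greedy order.
- One family of finitely supported vectors gives all the negative assertions, including an explicit witness to non-totality.

The cyclic averaging in Step 5 comes from [1]. Rotating a pair of bases is a known source of conditional bases; see [6]. Step 1 adapts the Stein–Weiss method for adding weak-type functions [7]. The passage from quasi-greedy to almost greedy follows the idea of [8].

Section 3, which is not needed for Theorems A and B, proves the following. It settles the Banach space case of [2, Problem 13.6], which is stated as open in [1]. To my knowledge it is new.

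**Theorem C.** *There is a reflexive Banach space with an almost greedy Markushevich basis that is not a Schauder basis in any order.*

By [3], such a basis cannot be symmetric.

## 2. Proof of Theorems A and B

For $x\in c_{00}$ and $t\ge0$, let $R_tx$ be obtained from $x$ by replacing each coordinate of modulus $>t$ with $0$. Put
$$
s(x)=\sum_n x_n,\qquad w(x)=\sup_{t>0}\,t\,\#\{n:|x_n|>t\},
$$
$$
\rho_X(x)=\sum_k|x_{2k-1}+x_{2k}|,\qquad \rho_Y(x)=\sup_{t>0}|s(R_tx)|.
$$
Let $\rho$ be either $\rho_X$ or $\rho_Y$, and set
$$
N(x)=w(x)+\rho(x).
$$
The spaces $X$ and $Y$ will be the corresponding completions of $c_{00}$.

The functional $N$ is absolutely homogeneous, and $w$ is monotone in the moduli of the coordinates. Directly from the definitions,
$$
|A|\min_{n\in A}|x_n|\le w(x),\qquad |s(x)|\le N(x)\le 2\|x\|_1. \tag{2}
$$

### Step 1. Convexity

*Let $0<p<1$ and $K=1/(1-p)$. For every finite sum $x=\sum_jx^j$ in $c_{00}$,*
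$$
N(x)\le(1+5K)\Big(\sum_jN(x^j)^p\Big)^{1/p}. \tag{3}
$$

Discard zero terms and scale so that the numbers $a_j=w(x^j)$ satisfy $\sum a_j^p=1$. Then $\sum a_j\le1$. Fix $t>0$ and split $x=u+v$, where
$$
u=\sum_jR_{ta_j}x^j .
$$
Thus $|u_n|\le t$ for all $n$. Since $\min(|\cdot|,t)$ is subadditive and $\max(r,ta_j)\ge r^p(ta_j)^{1-p}$,
$$
\sum_n\min(|v_n|,t)\le\sum_j\int_0^t\#\{n:|x^j_n|>\max(r,ta_j)\}\,dr
\le\sum_j\int_0^t\frac{a_j\,dr}{r^p(ta_j)^{1-p}}=K .
$$

If $|x_n|>2t$, then $|v_n|>t$. Hence $t\,\#\{n:|x_n|>2t\}\le K$. We also have
$$
|(R_{2t}x)_n-u_n|\le3\min(|v_n|,t).
$$
Indeed, if $|x_n|>2t$, the left side is $|u_n|\le t<|v_n|$. Otherwise it is $|v_n|\le3t$. Summing over $n$ gives
$$
|s(R_{2t}x)|\le |s(u)|+3K\le\sum_j\rho_Y(x^j)+3K.
$$

As $t$ was arbitrary, $w(x)\le2K$ and $\rho_Y(x)\le\sum\rho_Y(x^j)+3K$. Since $\rho_X$ is a seminorm, in both cases $N(x)\le5K+\sum\rho(x^j)$. This proves (3), because both $1$ and $\sum\rho(x^j)$ are at most $(\sum N(x^j)^p)^{1/p}$.

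### Step 2. The greedy inequality on $c_{00}$

Let $A\neq\emptyset$ be greedy for $x\in c_{00}$. Put $\tau=\min_{n\in A}|x_n|$ and $y=x-S_Ax$, so that $\|y\|_\infty\le\tau$. We claim that
$$
\rho(y)\le\rho(x)+\tau|A|.
$$

- For $\rho_X$: a pair $\{2k-1,2k\}$ disjoint from $A$ contributes equally to $\rho_X(x)$ and $\rho_X(y)$. At most $|A|$ pairs meet $A$, and each contributes at most $\tau$ to $\rho_X(y)$.
- For $\rho_Y$: if $t<\tau$, then $R_ty=R_tx$. If $t\ge\tau$, then $R_ty=y$, which is obtained from $R_\tau x$ by deleting at most $|A|$ coordinates of modulus $\tau$.

Since $\tau|A|\le w(x)$ and $w(y)\le w(x)$, we get
$$
N(x-S_Ax)\le2N(x). \tag{4}
$$

Now let $|B|\le|A|$, and put $z=x-S_Bx$ and $D=A\setminus B$. Then $D$ is greedy for $z$, and
$$
x-S_Ax=(z-S_Dz)+S_{B\setminus A}x. \tag{5}
$$
Moreover, $\|S_{B\setminus A}x\|_1\le\tau|B\setminus A|\le\tau|D|\le w(z)$. So (2), (3) and (4) give $N(x-S_Ax)\lesssim N(z)$. This is (1) on $c_{00}$, the case $A=\emptyset$ being trivial.

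### Step 3. Completion

By (3), the formula
$$
\|x\|^{1/2}=\inf\Big\{\sum_jN(x^j)^{1/2}:\ x=\sum_jx^j\text{ a finite sum in }c_{00}\Big\}
$$
defines a quasi-norm equivalent to $N$, and $\|x-y\|^{1/2}$ is a metric. Let $X$ and $Y$ be the completions for $\rho=\rho_X$ and $\rho=\rho_Y$. Their quasi-norms are continuous, so by (3) both spaces are locally $p$-convex for every $p<1$. By (2), $s$ and the coordinate functionals extend with uniformly bounded norms, and $(e_n)$ is a basis.

*The basis is almost greedy.* Let $A$ be greedy for a vector $x$ of the completion. Choose $x^k\in c_{00}$ with $x^k\to x$. Then $\varepsilon_k=\sup_n|x^k_n-x_n|\to0$. Increase by $2\varepsilon_k$ the modulus of each coordinate of $x^k$ indexed by $A$. The new vectors still converge to $x$, and $A$ is greedy for each of them. So (1) passes to the limit.

*The basis is total.* Suppose that all coordinates of $x$ vanish. For any $y\in c_{00}$, the set $A=\operatorname{supp}y$ is greedy for $x-y$, and $(x-y)-S_A(x-y)=x$. By (1), $\|x\|\le C\|x-y\|$. Letting $y\to x$ gives $x=0$.

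### Step 4. Orderings

In $X$, an initial segment splits at most one pair. Hence, for $x\in c_{00}$,
$$
N(S_{\{1,\dots,m\}}x)\le N(x)+|x_m|\le2N(x).
$$
By density, $(e_n)$ is a Schauder basis of $X$.

In $Y$, the functional $N$ is permutation invariant, so the basis is symmetric.

Let $H_m=\sum_{k\le m}1/k$. For disjoint $m$-element sets $A=\{a_1,\dots,a_m\}$ and $B=\{b_1,\dots,b_m\}$, and a permutation $\pi$ of $\{1,\dots,m\}$, put
$$
h_\pi=\sum_{k=1}^m\frac{e_{a_k}-e_{b_k}}{\pi(k)} .
$$
Then $w(h_\pi)\le2$, and opposite coordinates cancel in $\rho$. Thus
$$
N(h_\pi)\le2\quad\text{always in }Y,\text{ and in }X\text{ when }a_k=2k-1,\ b_k=2k. \tag{6}
$$

Given any ordering of the basis of $Y$, let $A$ consist of the first $m$ indices and $B$ of the next $m$. Then
$$
N(S_Ah_\pi)\ge s(S_Ah_\pi)=H_m\to\infty .
$$
So the partial sum projections are not uniformly bounded. By the uniform boundedness principle, this ordering is not a Schauder basis.

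### Step 5. The envelopes

Since $s$ factors through $J$, in both spaces
$$
|A|=s(\mathbf 1_A)\lesssim\|J\mathbf 1_A\|\le\|\mathbf 1_A\|\lesssim|A| .
$$
In particular, both envelope bases are democratic.

The average of $h_\pi$ over the $m$ cyclic shifts $\pi$ is $\frac{H_m}{m}(\mathbf 1_A-\mathbf 1_B)$. The envelope is a normed space, so for $A$ and $B$ as in (6),
$$
\|J(\mathbf 1_A-\mathbf 1_B)\|\lesssim m/H_m. \tag{7}
$$
Since $\|J\mathbf 1_A\|\approx m$, neither envelope basis is UCC.

Finally, in $Y$ put $z^m=(e_1+\dots+e_m)/m$. Given $M\ge m$, let $B=\{M+1,\dots,M+m\}$. Both $z^m$ and $z^M$ are convex combinations of vectors $\mathbf 1_A/m$ with $A\subset\{1,\dots,M\}$ and $|A|=m$. By (7), both $Jz^m$ and $Jz^M$ lie within $O(1/H_m)$ of $J\mathbf 1_B/m$.

Hence $(Jz^m)$ converges in $\widehat Y$. Every coordinate of the limit is $0$, while the functional induced by $s$ takes the value $1$ there. So the envelope basis of $Y$ is not total. This proves Theorems A and B. ∎

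**Remark.** Put $\alpha_k=x_{2k-1}+x_{2k}$ and $\beta_k=x_{2k-1}-x_{2k}$. Since $w$ is a quasi-norm, $w(x)\approx w(\alpha)+w(\beta)$. Hence $w(x)+\rho_X(x)\approx\|\alpha\|_1+w(\beta)$. So $X\cong\ell_1\oplus h_{1,\infty}$, and its basis is $(e_1,e_1),(e_1,-e_1),(e_2,e_2),(e_2,-e_2),\dots$, as announced.

## 3. Proof of Theorem C

We place many copies of one conditional quasi-greedy basis on almost disjoint sets of coordinates, in such a way that every ordering is bad for some copy.

### The building block

For a vector $a$ with $n$ coordinates, let
$$
\kappa(a)=\max\Big\{\|a\|_2,\ \max_{r\le n}\Big|\sum_{k\le r}\frac{a_k}{\sqrt k}\Big|\Big\}.
$$
This is the norm of Konyagin and Temlyakov [9]. It satisfies
$$
\kappa(a)\le2\|a\|_\infty|\operatorname{supp}a|^{1/2},\qquad
\kappa(a-S_Aa)\le5\kappa(a)\quad(A\text{ greedy for }a). \tag{8}
$$

The first bound follows from $\sum_{k\le d}k^{-1/2}\le2\sqrt d$. For the second, assume $\kappa(a)=1$ and $d=|A|\ge1$. Then $|a_k|\le d^{-1/2}$ for $k\notin A$. Write
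$$
\sum_{k\le r,\ k\notin A}\frac{a_k}{\sqrt k}
=\sum_{k\le\min(r,d),\ k\notin A}\frac{a_k}{\sqrt k}
+\sum_{d<k\le r}\frac{a_k}{\sqrt k}
-\sum_{d<k\le r,\ k\in A}\frac{a_k}{\sqrt k}.
$$
The three terms have modulus at most $2$, $2$ and $1$ respectively, the last by Cauchy–Schwarz. This proves (8).

### The arrangement

The following is a special case of the ordering argument of Nešetřil and Rödl [10]. We include the proof.

**Lemma.** *For each $n\ge2$ there are a finite set $V_n$ and a family $L_n$ of injections $\lambda:\{1,\dots,n\}\to V_n$ such that:*

1. *the ranges of two distinct members of $L_n$ share at most one point;*
2. *for every linear order on $V_n$ there is $\lambda\in L_n$ such that $\lambda(k)$ precedes $\lambda(l)$ whenever $k$ is even and $l$ is odd.*

*Proof.* Take a prime $q>n$ and let $V_n=\{1,\dots,n\}\times\mathbb Z_q$. Consider the $q^2$ lines $\{(i,\alpha i+\beta):1\le i\le n\}$ with $\alpha,\beta\in\mathbb Z_q$. Any two share at most one point.

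For each line, independently choose a uniformly random bijection $\lambda$ from $\{1,\dots,n\}$ onto it. For a fixed order on $V_n$, each $\lambda$ has the property in (2) with probability at least $1/n!$. So the probability that some order has no such $\lambda$ is at most
$$
(nq)!\,(1-1/n!)^{q^2}\le\exp\big(nq\log(nq)-q^2/n!\big).
$$
This is less than $1$ for large $q$. ∎

### The space

Let $E_n$ be the space of scalar functions on $V_n$ with the norm
$$
\|x\|=\max\Big\{\|x\|_2,\ \max_{\lambda\in L_n}\kappa(x\circ\lambda)\Big\}.
$$
Let $E$ be the $\ell_2$-sum of the spaces $E_n$ over even $n$. It is a reflexive Banach space. Its unit vectors, indexed by the disjoint union of the sets $V_n$, form a normalized Markushevich basis with normalized coordinate functionals.

*The basis is almost greedy.* If $A$ is greedy for $x\in E$, then $\lambda^{-1}(A)$ is greedy for $x\circ\lambda$, for every $\lambda$. Taking maxima and $\ell_2$-sums, we see that both inequalities in (8) hold for the norm of $E$. With the notation of (5),
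$$
\|x-S_Ax\|\le5\|z\|+2\tau|D|^{1/2}\le5\|z\|+2\|z\|_2\le7\|x-S_Bx\|.
$$

*No ordering is a Schauder basis.* An ordering of the basis induces a linear order on each $V_n$. Choose $\lambda\in L_n$ as in part (2) of the Lemma, and put
$$
x=\sum_{k=1}^n\frac{(-1)^k}{\sqrt k}\,e_{\lambda(k)} .
$$
The partial sums of $\sum(-1)^k/k$ have modulus at most $1$, so $\kappa(x\circ\lambda)=\|x\|_2=\sqrt{H_n}$. For any other $\mu\in L_n$, the vector $x\circ\mu$ has at most one nonzero coordinate, so $\kappa(x\circ\mu)\le1$. Therefore $\|x\|=\sqrt{H_n}$.

By the choice of $\lambda$, some partial sum of $x$ in the given ordering consists exactly of the terms with $k$ even. Its norm is at least
$$
\sum_{k\le n,\ k\text{ even}}\frac1k=\frac{H_{n/2}}2 .
$$
Since $H_{n/2}/\sqrt{H_n}\to\infty$, the partial sum projections are not uniformly bounded. ∎
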